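\documentclass[11pt]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Kcn}{\mathrm{K}^{\mathrm{cn}}}
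\newcommand{\KK}{\mathrm{KK}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\cofib}{\mathrm{cofib}}
\DeclareMathOperator*{\colim}{colim}

\title{\bfseries\large ALGEBRAIC K-HOMOLOGY IS TRUNCATING}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the spectrum of maps of localizing motives from a connective algebra $B$ to a stable $\infty$-category with a bounded t-structure and noetherian heart depends only on $\pi_0B$. No finiteness condition is imposed on $B$. Consequently, algebraic K-homology over a regular ring is nil-invariant and satisfies Milnor excision and cdh codescent, and maps between motives of regular schemes are the same over $\bZ$ as over the sphere spectrum. The proof uses gluing squares of categories of filtered modules to build the relative motive of $B\to\pi_0B$ out of nilpotent thickenings of finite algebras.
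\end{abstract}

{\small\tableofcontents}

\section{Introduction}

In this article, we study maps of localizing motives whose source is the motive of a connective ring spectrum or of a scheme. We show that, if the target carries a bounded t-structure with noetherian heart, such maps detect neither the higher homotopy groups nor the nilpotent ideals of the source.

Let $k$ be a connective $\bE_\infty$-ring, and let $\U:\Cat_k\to\Mot_k$ be the universal finitary localizing invariant of small $k$-linear stable $\infty$-categories \cite{CT11,BGT13,HSS17}. Its mapping spectra
\[
\KK_k(\cC,\cA)=\map_{\Mot_k}(\U(\cC),\U(\cA))
\]
form an algebraic counterpart of Kasparov's bivariant theory. A ring or a scheme in either variable stands for its category of perfect complexes. The covariant part $\KK_k(k,-)$ is nonconnective K-theory, and the contravariant part $\KK_k(-,k)$ is called \emph{K-homology}. When $\cC$ is smooth and proper, duality reduces $\KK_k(\cC,-)$ to K-theory. Computing it for other sources is a basic problem about $\Mot_k$.

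Efimov made decisive progress on this problem in \cite{Efi25b}. Over a regular noetherian ring $R$, he identified the K-homology of a proper scheme, or of a proper connective algebra, with its G-theory. In the proper case, K-homology therefore ignores nilpotent and derived structure by d\'evissage. Without properness, it is no longer the K-theory of a category of finite modules. Already for the affine line, he found
\begin{equation}\label{eq:TR}
\KK_R(R[x],R)\simeq\K(R)\oplus\TR(R)
\end{equation}
\cite[\S9]{Efi25b}. Thus all big Witt vectors appear in degree $0$, while finite modules account only for the rational ones. This leaves open whether K-homology is nil-invariant and excisive in general. The question matters even for the simplest rings: over the sphere spectrum, neither $\bZ$ nor $\mathbb{F}_p$ is proper. We answer it affirmatively for all connective algebras, commutative or not.

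\subsection{Main results}

Algebras are $\bE_1$-algebras throughout. Our main theorem is the following:

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intromain}
Let $k$ be a connective $\bE_\infty$-ring, and let $\cA\in\Cat_k$ be equipped with a bounded t-structure. For a connective $k$-algebra $B$, consider the map
\[
\KK_k(\pi_0B,\cA)\to\KK_k(B,\cA).
\]
(1) If the heart $\cA^\heartsuit$ is noetherian, the map is an equivalence.\\
(2) In general, the map is bijective on $\pi_j$ for $j\geq-2$ and injective on $\pi_{-3}$.
\end{theorem}

Part (1) says that $\KK_k(-,\cA)$ is a truncating invariant in the sense of Land--Tamme \cite{LT19}. It applies to $\cA=\mathrm{D}^b_{\mathrm{coh}}(Y)$ for any noetherian $\pi_0k$-scheme $Y$, and in particular to K-homology over a regular noetherian ring.

\begin{corollary}[Corollary \ref{cor:descent}]
If $\cA^\heartsuit$ is noetherian, then $\KK_k(-,\cA)$ is nil-invariant. It also sends Milnor squares of $\pi_0k$-algebras, and abstract blow-up squares of qcqs $\pi_0k$-schemes, to pushout squares of spectra.
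\end{corollary}

For example, the cusp $R[t^2,t^3]$ has the same K-homology \eqref{eq:TR} as the affine line, and the K-homology of $R[x,y]/(xy)$ is $\K(R)\oplus\TR(R)^{\oplus2}$. The theorem also computes maps between classical objects in the absolute category $\Mot_{\bS}$ of Blumberg--Gepner--Tabuada:

\begin{corollary}[Corollaries \ref{cor:base} and \ref{cor:absolute}]
(1) Let $\Lambda$ be $\bZ$, $\mathbb{F}_p$ or $\mathbb{Q}$. Restriction of scalars $\Mot_\Lambda\to\Mot_{\bS}$ is fully faithful on the thick subcategory generated by the motives of regular noetherian $\Lambda$-schemes. In particular,
\[
\End_{\Mot_{\bS}}(\U(\bZ))\simeq\K(\bZ)\quad\text{and}\quad\End_{\Mot_{\bS}}(\U(\mathbb{F}_p))\simeq\K(\mathbb{F}_p).
\]
(2) Let $R$ be a regular noetherian commutative ring. For a connective ring spectrum $B$ such that $\pi_0B\otimes_\bZ R$ is a finitely generated $R$-module, and for a proper $\bZ$-scheme $X$, we have
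\[
\KK_{\bS}(B,R)\simeq\G(\pi_0B\otimes_\bZ R)\quad\text{and}\quad\KK_{\bS}(X,R)\simeq\G(X_R).
\]
\end{corollary}

Theorem \ref{thm:intromain} comes from a statement about the motives themselves. Call a map $T\to T'$ of $k$-algebras a \emph{finite thickening} if $T$ and $T'$ are finite free $k$-modules and $\pi_0T\to\pi_0T'/N$ is an isomorphism for some nilpotent ideal $N$. Write $Q(f)$ for the cofiber of $\U(f)$.

\begin{theorem}[Theorem \ref{thm:structure}]\label{thm:introstructure}
For every connective $k$-algebra $B$, the motive $Q(B\to\pi_0B)$ can be built by extensions and filtered colimits from the motives $\Sigma^2Q(T\to T')$ of finite thickenings.
\end{theorem}

Land and Tamme proved that truncating invariants are nil-invariant. Theorem \ref{thm:introstructure} gives a converse for finitary invariants. Over a field, for instance, a finitary localizing invariant is truncating as soon as it is nil-invariant on ordinary finite-dimensional algebras (Corollary \ref{cor:criterion}).

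The closest earlier result is the one mentioned above:

\begin{theorem}[{\cite[Th.~10.9 and Th.~10.10]{Efi25b}}]\label{thm:efimov}
Let $R$ be a regular noetherian commutative ring. Then $\KK_R(X,R)\simeq\G(X)$ for a proper $R$-scheme $X$, and $\KK_R(T,R)\simeq\G(\pi_0T)$ for a connective $R$-algebra $T$ which is perfect as an $R$-module.
\end{theorem}

Efimov also identifies the K-homology of a smooth scheme admitting a smooth compactification with its K-theory with proper supports \cite[\S10]{Efi25b}. In characteristic zero, cdh codescent and resolution of singularities now express the K-homology of any variety as a finite colimit of such terms. We do not obtain a comparable formula for all varieties in positive characteristic. Another interaction between connectivity and t-structures is studied in \cite{Efi26}, where the category with the t-structure varies; here it is fixed, and the connective source varies.

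The proof of Theorem \ref{thm:introstructure} uses filtered algebras twice. A filtered algebra $F$ gives an exact sequence
\[
\cT(F)\to\cP(F)\to\Perf(F_\infty),
\]
where $\cP(F)$ consists of perfect filtered modules and $\cT(F)$ of those with vanishing colimit. In \ref{subsec:gluing}, we filter $B$ and $\pi_0B$ so that the left-hand terms agree. The resulting gluing square reduces the problem to algebras $D$ with $\pi_0D=\pi_0k$. In \ref{subsec:connected}, we filter such a $D$ by skeleta. This time the middle terms for $D$ and for $k$ have the same motive, and suitably shifted generators of the left-hand terms have finite free endomorphism algebras.

Resolving a category by a directed one is an idea of Efimov \cite[\S3]{Efi25b}, and the shift is the familiar passage from filtered objects to chain complexes \cite{Bei87}. What is needed here is to make the finite algebras that appear \emph{connective}, and this is the purpose of proceeding in two steps. The finite case, treated in \ref{subsec:finite}, follows Efimov's method for Theorem \ref{thm:efimov}. We give the argument in full because we need more general bases and coefficients. The applications are in \ref{subsec:applications}.

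\section{Categorical preliminaries}

In this section, we fix conventions and collect facts about motives, t-structures and filtered modules. Throughout, $k$ is a connective $\bE_\infty$-ring, and unadorned tensor products are taken over $k$. A spectrum is \emph{$n$-connective} if its homotopy vanishes in degrees $<n$, and \emph{$n$-truncated} if its homotopy vanishes in degrees $>n$. We write $\map$ and $\End$ for mapping and endomorphism spectra.

\subsection{Localizing motives and t-structures}

Let $\Cat_k$ be the $\infty$-category of $\Perf(k)$-modules in small idempotent complete stable $\infty$-categories, and let $\Fun_k$ be its internal mapping object. A \emph{localizing invariant} is a functor from $\Cat_k$ to a stable $\infty$-category which sends exact sequences to cofiber sequences. It is \emph{finitary} if it preserves filtered colimits, and \emph{truncating} if it inverts $B\to\pi_0B$ for all connective $k$-algebras $B$.

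Composition with $\U$ identifies colimit preserving functors from $\Mot_k$ to a presentable stable $\infty$-category with finitary localizing invariants valued in it. The functor $\U$ is symmetric monoidal, and $\KK_k(k,\cA)\simeq\K(\cA)$ naturally in $\cA$. For these facts, see \cite{BGT13}, \cite[\S5]{HSS17} and \cite{Efi25b}. We regard $\KK_k(-,\cA)$ as a localizing invariant with values in $\mathrm{Sp}^{\mathrm{op}}$.

\begin{lemma}\label{lem:basechange}
Let $k\to R$ be a map of connective $\bE_\infty$-rings. Extension and restriction of scalars induce an adjunction between $\Mot_k$ and $\Mot_R$. In particular, $\KK_k(\cC,\cA)\simeq\KK_R(\cC\otimes R,\cA)$ for $\cC\in\Cat_k$ and $\cA\in\Cat_R$.
\end{lemma}
\begin{proof}
Both functors preserve exact sequences and filtered colimits, so they induce colimit preserving functors on motives. The universal property is an equivalence of functor categories. Hence the unit, the counit and the triangle identities descend as well.
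\end{proof}

We use the following known results, in which $\Kcn$ denotes connective K-theory.

\begin{theorem}\label{thm:heart}
Let $\cA$ be a small stable $\infty$-category with a bounded t-structure.\\
(1) The inclusion of the heart induces $\Kcn(\cA^\heartsuit)\simeq\Kcn(\cA)$ \cite[Th.~6.1]{Bar15}.\\
(2) We have $\K_{-1}(\cA)=0$. If $\cA^\heartsuit$ is noetherian, then $\K_j(\cA)=0$ for all $j<0$ \cite[Th.~2.35 and Th.~3.6]{AGH19}.
\end{theorem}

\begin{theorem}[{\cite[Th.~3.3, Cor.~3.5 and App.~A]{LT19}}]\label{thm:LT}
A truncating invariant inverts quotients of ordinary rings by nilpotent ideals, sends Milnor squares to pullback squares, and satisfies cdh descent on qcqs schemes.
\end{theorem}

For invariants defined on $\Cat_k$, the rings and schemes in Theorem \ref{thm:LT} are taken over $\pi_0k$; see \cite[Rem.~1.18 and \S3]{LT19} for the $k$-linear setting.

For a $k$-algebra $S$ and $\cA\in\Cat_k$, write $\Rep(S,\cA)=\Fun_k(\Perf(S),\cA)$. By \cite[Th.~4.8.4.1]{HA}, this is the $\infty$-category of left $S$-modules in $\Ind(\cA)$ whose underlying object lies in $\cA$.

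\begin{lemma}\label{lem:rep}
Suppose that $S$ is connective and that $\cA$ has a bounded t-structure. Then $\Rep(S,\cA)$ has a bounded t-structure for which the forgetful functor to $\cA$ is t-exact. Its heart is the category $\Mod_{\pi_0S}(\cA^\heartsuit)$ of objects $X\in\cA^\heartsuit$ equipped with a $\pi_0k$-algebra map $\pi_0S\to\pi_0\End(X)$. This heart is noetherian if $\cA^\heartsuit$ is.
\end{lemma}
\begin{proof}
The t-structure extends to $\Ind(\cA)$, with connective part $\Ind(\cA_{\geq0})$. The monad $S\otimes-$ is right t-exact, because $k$ generates the connective $k$-modules under colimits.

Give the $\infty$-category of all left $S$-modules in $\Ind(\cA)$ the t-structure generated by the modules $S\otimes X$ with $X\in\cA_{\geq0}$. By adjunction, the forgetful functor is left t-exact. It is right t-exact since it preserves colimits and sends these generators to connective objects. Being also conservative, it induces a bounded t-structure on $\Rep(S,\cA)$.

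An $S$-module structure on $X\in\cA^\heartsuit$ is the same as a module structure over the monad $\pi_0(S\otimes-)=\pi_0S\otimes_{\pi_0k}-$ on $\Ind(\cA^\heartsuit)$. This identifies the heart. Finally, an ascending chain of submodules stabilizes if the underlying chain does.
\end{proof}

\subsection{Modules over filtered algebras}

Let $\Fil=\Fun((\bZ,\leq),\Mod_k)$, equipped with Day convolution; see \cite[\S3]{Lur15}. For $M\in\Fil$, put
\[
M_\infty=\colim_nM_n\quad\text{and}\quad\gr_nM=\cofib(M_{n-1}\to M_n).
\]
The functors $(-)_\infty$ and $\gr$ are symmetric monoidal and preserve colimits. The right adjoint of $(-)_\infty$ is the fully faithful constant diagram functor $\const$. For a $k$-module $V$, let $V\langle m\rangle$ be the filtered module which is constantly $V$ in weights $\geq m$ and zero in weights $<m$. The unit of $\Fil$ is $k\langle0\rangle$. The objects vanishing in negative weights form a full subcategory $\Fil^{\geq0}$, which is closed under tensor products, limits and colimits.

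\begin{construction}\label{constr:filtered}
Let $F$ be a \emph{filtered algebra}, i.e., an algebra in $\Fil$. Let $\cP(F)\in\Cat_k$ be the $\infty$-category of compact right $F$-modules. It is generated by the objects $P_i=k\langle-i\rangle\otimes F$ for $i\in\bZ$, which satisfy $\map(P_i,M)\simeq M_{-i}$. The transition map $M_{-i}\to M_{1-i}$ is corepresented by a map $t:P_{i-1}\to P_i$. Define $C_i$ by the cofiber sequence
\begin{equation}\label{eq:cone}
P_{i-1}\xrightarrow{t}P_i\xrightarrow{q}C_i.
\end{equation}
Then
\begin{equation}\label{eq:maps}
\map(P_i,P_j)\simeq F_{j-i}\quad\text{and}\quad\map(C_i,P_j)\simeq\gr_{j-i+1}F[-1].
\end{equation}
Let $\cT(F)\subseteq\cP(F)$ be the thick subcategory generated by all the $C_i$. Let $\cP_{[a,b]}(F)$ be the thick subcategory generated by the $P_i$ with $a\leq i\leq b$. All of these constructions are functorial in $F$ by extension of scalars.
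\end{construction}

The next lemma is the filtered form of the usual formal gluing argument for localizing invariants, cf.\ \cite{TT90}.

\begin{lemma}\label{lem:gluing}
(1) There is an exact sequence $\cT(F)\to\cP(F)\to\Perf(F_\infty)$, natural in $F$.\\
(2) If a map $F\to G$ of filtered algebras is an equivalence on $\gr$, then $\U$ sends the square
\[
\begin{tikzcd}
\cP(F)\arrow[r]\arrow[d]&\Perf(F_\infty)\arrow[d]\\
\cP(G)\arrow[r]&\Perf(G_\infty)
\end{tikzcd}
\]
to a pushout square.
\end{lemma}
\begin{proof}
(1) The functor $M\mapsto M_\infty$ from $F$-modules to $F_\infty$-modules has the fully faithful right adjoint $\const$. The image of the latter consists of the modules whose transition maps are equivalences. This is the right orthogonal of the compact objects $C_i$. The claim now follows from the Thomason--Neeman localization theorem \cite{Nee92}.

(2) By \eqref{eq:cone} and \eqref{eq:maps}, the functor $\cT(F)\to\cT(G)$ is an equivalence on the spectra $\map(C_i,C_j)$. It sends generators to generators, so it is an equivalence. Now apply (1).
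\end{proof}

\begin{definition}
A $k$-algebra $D$ is \emph{connected} if it is connective and $\pi_0k\to\pi_0D$ is an isomorphism.
\end{definition}

\begin{lemma}\label{lem:layers}
Let $F$ be a filtered algebra such that every $F_n$ is connective, $F_n$ is $1$-connective for $n<0$, and $F_0$ is connected. For $a\leq b$, there is an exact sequence
\[
\cP_{[a,b-1]}(F)\to\cP_{[a,b]}(F)\to\Perf(D_{a,b}(F)),
\]
natural in $F$, in which $D_{a,b}(F)$ is a connected $k$-algebra. If $F\in\Fil^{\geq0}$ and $F_0\simeq k$, then $D_{a,b}(F)\simeq k$.
\end{lemma}
\begin{proof}
The quotient is generated by the image of $P_b$. Let $D_{a,b}(F)$ be the endomorphism algebra of this image, and put $P'=\bigoplus_{a\leq i<b}P_i$. The colocalization of $P_b$ into the localizing subcategory generated by $P'$ is $\map(P',P_b)\otimes_{\End(P')}P'$. Since $P_b$ is compact, we obtain a cofiber sequence
\[
\map(P',P_b)\otimes_{\End(P')}\map(P_b,P')\to F_0\to D_{a,b}(F).
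\]
All three spectra occurring in the first term are connective, and $\map(P_b,P')\simeq\bigoplus_{a\leq i<b}F_{i-b}$ is $1$-connective. Thus the first term is $1$-connective, and it vanishes if $F\in\Fil^{\geq0}$.
\end{proof}

\section{Truncation in K-homology}

In this section, we prove the results stated in the introduction. Subsections \ref{subsec:gluing} and \ref{subsec:connected} concern the motive of the source alone. The t-structure on the target enters in \ref{subsec:finite}. Recall that $Q(f)=\cofib(\U(f))$, where $f$ is a map of $k$-algebras or a map in $\Cat_k$.

\subsection{A gluing square and reduction to connected algebras}\label{subsec:gluing}

We begin with the filtrations to which Lemma \ref{lem:gluing} will be applied.

\begin{construction}\label{constr:FG}
Let $B$ be a connective $k$-algebra, and put $\overline{B}=\pi_0B$ and $I=\tau_{\geq1}B$. Evaluation in weight $0$ is a symmetric monoidal functor $\Fil^{\geq0}\to\Mod_k$. Its right adjoint $\rho$ places a module in weight $0$, with zero in all other weights, and is lax symmetric monoidal. We may therefore form the pullback of filtered algebras
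\[
G=\overline{B}\langle0\rangle\times_{\rho(\overline{B})}\rho(k).
\]
It satisfies $G_\infty\simeq\overline{B}$. Using the unit map $G\to\const(\overline{B})$, put
\[
F=G\times_{\const(\overline{B})}\const(B).
\]
The terms of these filtered algebras are as follows:
\[
\begin{array}{c|ccc}
&n<0&n=0&n>0\\\hline
F_n&I&k\times_{\overline{B}}B&B\\
G_n&0&k&\overline{B}
\end{array}
\]
The fiber of $F\to G$ is $\const(I)$, so $F\to G$ is an equivalence on $\gr$. On colimits, it is the truncation map $B\to\overline{B}$.
\end{construction}

\begin{proposition}\label{prop:reduction}
For every connective $k$-algebra $B$, the motive $Q(B\to\pi_0B)$ is a sequential colimit of finite iterated extensions of motives $\Sigma Q(k\to D)$ with $D$ connected.
\end{proposition}
\begin{proof}
Let $F\to G$ be as in Construction \ref{constr:FG}. Lemma \ref{lem:gluing} (2) and the finitariness of $\U$ give
\[
Q(B\to\pi_0B)\simeq Q\big(\cP(F)\to\cP(G)\big)\simeq\colim_nQ\big(\cP_{[-n,n]}(F)\to\cP_{[-n,n]}(G)\big).
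\]
Since $I$ is $1$-connective, Lemma \ref{lem:layers} applies to $F$. It also applies to $G$, with $D_{a,b}(G)\simeq k$. Hence the $n$-th term of the colimit is an iterated extension of the motives $Q(D\to k)$, where $D=D_{-n,b}(F)$ for $-n\leq b\leq n$. Each such $D$ is connected. As the composite $k\to D\to k$ is an equivalence, we have $Q(D\to k)\simeq\Sigma Q(k\to D)$.
\end{proof}

\subsection{Connected algebras and finite thickenings}\label{subsec:connected}

A connected algebra need not be a filtered colimit of algebras which are perfect over $k$. Over a field, a free algebra on a class of positive degree is an example. We will see that its motive can nevertheless be described by finite algebras.

\begin{definition}\label{def:thickening}
A map $T\to T'$ of $k$-algebras is a \emph{finite thickening} if $T$ and $T'$ are finite sums of copies of $k$ as $k$-modules, and there is a nilpotent two-sided ideal $N\subseteq\pi_0T'$ such that $\pi_0T\to\pi_0T'/N$ is an isomorphism. Let $\cN\subseteq\Mot_k$ be the smallest full subcategory which contains $Q(T\to T')$ for all finite thickenings and is closed under extensions and filtered colimits.
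\end{definition}

Write $\Free$ for the free algebra functor. To \emph{attach an $m$-cell} to an algebra $D$ along $x\in\pi_{m-1}D$ is to form the pushout of algebras
\[
D\xleftarrow{\ x\ }\Free(k[m-1])\xrightarrow{\ 0\ }k.
\]
Call a filtered algebra $F$ \emph{skeletal} if $F\in\Fil^{\geq0}$, $F_0\simeq k$, and $\gr_nF$ is a finite sum of copies of $k[n]$ for each $n$.

\begin{lemma}\label{lem:skeletal}
Every connected $k$-algebra is a filtered colimit of connected algebras of the form $F_\infty$ with $F$ skeletal.
\end{lemma}
\begin{proof}
Let $D$ be connected. We use the usual cellular approximation of $k\to D$. First, attach $1$-cells to $k$ along zero so as to obtain a map $D^1\to D$ which is surjective on $\pi_1$. Its fiber is $1$-connective. For $m\geq2$, attach $m$-cells to $D^{m-1}$ along generators of $\pi_{m-1}\fib(D^{m-1}\to D)$. This gives $D^m\to D$ with $m$-connective fiber, and $D\simeq\colim_mD^m$. Each attaching map involves only finitely many earlier cells, so $D$ is the filtered colimit of its finite subcomplexes. These are connected, since neither trivially attached $1$-cells nor higher cells change $\pi_0$.

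The unit $k\langle0\rangle$ is skeletal. It therefore suffices to show the following: if $F$ is skeletal and $m\geq1$, then attaching an $m$-cell to $F_\infty$ gives an algebra of the form $F'_\infty$ with $F'$ skeletal.

The cofiber of $F_{m-1}\to F_\infty$ is $m$-connective, so the attaching class lifts to $\pi_{m-1}F_{m-1}$. Let $x\in\pi_{m-1}F_m$ be the image of such a lift. Define $F'$ as the pushout of filtered algebras
\[
F\xleftarrow{\ x\ }\Free\big(k[m-1]\langle m\rangle\big)\xrightarrow{\ 0\ }k\langle0\rangle.
\]
Then $F'\in\Fil^{\geq0}$, and $F'_\infty$ is the required algebra. The class $x$ vanishes in $\gr_mF$. Hence $\gr F'$ is the coproduct of $\gr F$ with the free graded algebra on the module $W=k[m]$ placed in weight $m$. Its underlying graded module is
\[
\gr F'\simeq\bigoplus_{r\geq0}\gr F\otimes(W\otimes\gr F)^{\otimes r}.
\]
As $m\geq1$, this is $k$ in weight $0$ and a finite sum of copies of $k[n]$ in weight $n$.
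\end{proof}

For a filtered algebra $F$ and $n\geq0$, put
\[
T_n(F)=\End\Big(\bigoplus_{|i|\leq n}C_i[-i]\Big),\qquad\text{so that}\qquad\cT(F)\simeq\colim_n\Perf(T_n(F)).
\]
The shifts do not affect the thick subcategory generated by these objects, but they are essential in the next lemma.

\begin{lemma}\label{lem:thickening}
If $F$ is skeletal and $F_\infty$ is connected, then $T_n(k\langle0\rangle)\to T_n(F)$ is a finite thickening for every $n$.
\end{lemma}
\begin{proof}
We check the conditions in turn.

(i) \emph{Both algebras are finite free.} Put $m=j-i$. From \eqref{eq:cone} and \eqref{eq:maps}, we obtain a cofiber sequence
\begin{equation}\label{eq:sheared}
\gr_{m+1}F[-m-1]\to\map(C_i[-i],C_j[-j])\to\gr_mF[-m],
\end{equation}
natural in the filtered algebra. For skeletal $F$, the outer terms are finite free. The sequence splits since $k$ is connective. This applies to $k\langle0\rangle$ as well.

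(ii) \emph{There is a retraction on $\pi_0$.} The right adjoint of $(-)_\infty:\Fil^{\geq0}\to\Mod_k$ is $V\mapsto V\langle0\rangle$. Thus the map $F_\infty\to\pi_0F_\infty=\pi_0k$ induces a map of filtered algebras $F\to(\pi_0k)\langle0\rangle$.

For $k\langle0\rangle$ and $(\pi_0k)\langle0\rangle$, the associated graded is concentrated in weight $0$. For these two filtered algebras, the middle term of \eqref{eq:sheared} is therefore $\gr_0$ if $m\in\{-1,0\}$, and zero otherwise. It follows that the composite
\[
\pi_0T_n(k\langle0\rangle)\to\pi_0T_n(F)\to\pi_0T_n((\pi_0k)\langle0\rangle)
\]
is an isomorphism. Let $N$ be the kernel of the second map.

(iii) \emph{The ideal $N$ is nilpotent.} Let $e_i\in\pi_0T_n(F)$ be the idempotent of the summand $C_i[-i]$. We first show that $(e_iNe_i)^2=0$. For $i=j$, the sequence \eqref{eq:sheared} reads
\[
\map(C_i,P_i)\xrightarrow{q\circ-}\End(C_i)\to\gr_0F.
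\]
The map $F\to(\pi_0k)\langle0\rangle$ is an isomorphism on $\pi_0\gr_0$. So an element of $e_iNe_i$ maps to zero in $\pi_0\gr_0F$, and hence has the form $qu$ for some $u:C_i\to P_i$.

Consider the reverse composite $uq\in\pi_0\End(P_i)=\pi_0F_0$. Its image in $\pi_0F_1=\pi_0\map(P_{i-1},P_i)$ is $uqt=0$. But $\pi_0F_0\to\pi_0F_1$ is injective, because $\pi_0F_0\to\pi_0F_\infty$ is an isomorphism. Thus $uq=0$, and the product $(qu)(qu')$ of two elements of $e_iNe_i$ vanishes.

Finally, let $r=2n+1$. The ideal $N^{2r}$ is the sum of the subgroups $e_{i_0}Ne_{i_1}N\cdots Ne_{i_{2r}}$. Among the $2r+1$ indices, one of the $r$ possible values $i$ occurs at least three times. Every product in such a subgroup then has a factor in $(e_iNe_i)^2$. Hence $N^{2r}=0$.
\end{proof}

\begin{theorem}\label{thm:structure}
(1) For every connected $k$-algebra $D$, we have $Q(k\to D)\in\Sigma\cN$.\\
(2) For every connective $k$-algebra $B$, we have $Q(B\to\pi_0B)\in\Sigma^2\cN$.
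\end{theorem}
\begin{proof}
(1) By Lemma \ref{lem:skeletal}, we may assume that $D=F_\infty$ with $F$ skeletal. By Lemma \ref{lem:layers}, both $D_{a,b}(k\langle0\rangle)$ and $D_{a,b}(F)$ are equivalent to $k$. Induction on $b$ shows that $\U$ inverts $\cP_{[a,b]}(k\langle0\rangle)\to\cP_{[a,b]}(F)$. Passing to the colimit, $\U$ inverts $\cP(k\langle0\rangle)\to\cP(F)$. Now Lemma \ref{lem:gluing} (1) gives
\[
Q(k\to D)\simeq\Sigma Q\big(\cT(k\langle0\rangle)\to\cT(F)\big)\simeq\Sigma\colim_nQ\big(T_n(k\langle0\rangle)\to T_n(F)\big),
\]
and we conclude by Lemma \ref{lem:thickening}.

(2) This follows from (1) and Proposition \ref{prop:reduction}.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $E$ be a finitary localizing invariant on $\Cat_k$ with values in a presentable stable $\infty$-category. Then $E$ is truncating if and only if it inverts finite thickenings. If $k$ is a field, this holds if and only if $E(T)\to E(T/N)$ is an equivalence for every ordinary finite-dimensional algebra $T$ and every nilpotent ideal $N$.
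\end{corollary}
\begin{proof}
If $E$ inverts finite thickenings, the induced functor on $\Mot_k$ vanishes on $\cN$, and Theorem \ref{thm:structure} shows that $E$ is truncating. Conversely, a truncating invariant is nil-invariant by Theorem \ref{thm:LT}, and so it inverts finite thickenings. Over a field, a finite thickening $T\to T'$ is a section of the quotient map $T'\to T'/N$. This gives the last statement.
\end{proof}

\subsection{K-homology of finite algebras}\label{subsec:finite}

Fix $\cA\in\Cat_k$. For $\cC\in\Cat_k$, the evaluation functor $\Fun_k(\cC,\cA)\otimes\cC\to\cA$ induces a map
\[
c_{\cC}:\K(\Fun_k(\cC,\cA))\to\KK_k(\cC,\cA),
\]
natural in $\cC$. The arguments of this subsection are those of \cite[\S\S3, 4 and 10]{Efi25b}, specialized to algebras.

\begin{lemma}\label{lem:traceclass}
Let $T$ be a $k$-algebra which is perfect as a $k$-module, and write $T\simeq\colim_\alpha T_\alpha$ as a filtered colimit of compact $k$-algebras. Then the maps $c$ induce an equivalence
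\[
\lim_\alpha\K(\Rep(T_\alpha,\cA))\simeq\lim_\alpha\KK_k(T_\alpha,\cA)\simeq\KK_k(T,\cA).
\]
\end{lemma}
\begin{proof}
The second equivalence holds since $\U$ is finitary. For the first, fix $\alpha$. Put $S=T_\alpha$ and $\mathcal{R}=\Rep(S,\Perf(k))$. For $\cD\in\Cat_k$, there is a functor
\[
\mu_{\cD}:\mathcal{R}\otimes\cD\to\Rep(S,\cD),\qquad V\otimes X\mapsto V\otimes_kX,
\]
natural in $\cD$. We proceed in three steps.

(i) \emph{The $(S,T)$-bimodule $T$ lies in the essential image of $\mu_{\Perf(T)}$.} For $V,W\in\mathcal{R}$, the spectrum of bimodule maps $V\otimes T\to W\otimes T$ is $\map_S(V,W\otimes T)$. Since $T$ is perfect over $k$, this is $\map_S(V,W)\otimes T$. So $\mu_{\Perf(T)}$ is fully faithful, and its image is a thick subcategory.

The compact algebra $S$ is smooth, i.e., compact as a bimodule over itself. Indeed, the fiber of $S\otimes S\to S$ is its cotangent complex \cite[Th.~7.3.5.1]{HA}, which is compact because $S$ is. By extension of scalars, $T=S\otimes_ST$ is a compact $(S,T)$-bimodule. It is therefore a retract of a finite stage of the bar resolution $|T\otimes T^{\otimes\bullet}\otimes T|$. The terms of this resolution have the form $V\otimes T$ with $V\in\mathcal{R}$, which proves the claim.

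(ii) \emph{There are a map $\alpha\to\beta$ and an object $w\in\mathcal{R}\otimes\Perf(T_\beta)$ with $\mu(w)\simeq T_\beta$ as $(S,T_\beta)$-bimodules.} The object found in (i) lifts to some $w\in\mathcal{R}\otimes\Perf(T_\beta)$, since $\mathcal{R}\otimes\Perf(-)$ preserves filtered colimits. By smoothness, the objects of $\mathcal{R}$ are perfect over $S$. Thus $\mu(w)$ and $T_\beta$ are compact $(S,T_\beta)$-bimodules. They become equivalent after extending scalars to $T$, and hence already after enlarging $\beta$.

(iii) \emph{The maps $c$ form a pro-isomorphism on each homotopy group.} Let $\varphi:\Perf(S)\to\Perf(T_\beta)$ be extension of scalars, so that $\mu(w)\simeq\varphi$. Define
\[
s:\pi_j\KK_k(T_\beta,\cA)\to\K_j(\Rep(S,\cA))
\]
by sending $x$ to the composite
\[
\Sigma^j\one\xrightarrow{[w]}\U(\mathcal{R})\otimes\Sigma^j\U(T_\beta)\xrightarrow{\mathrm{id}\otimes x}\U(\mathcal{R})\otimes\U(\cA)\xrightarrow{\mu_{\cA}}\U(\Rep(S,\cA)).
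\]
Contracting $w$ with the evaluation $\mathcal{R}\otimes\Perf(S)\to\Perf(k)$ gives $\varphi$. Hence $c(s(x))=x\circ\U(\varphi)$. On the other hand, $s\circ c$ is induced by the functor
\[
\Rep(T_\beta,\cA)\to\Rep(S,\cA),\qquad g\mapsto\mu_{\cA}\big((\mathrm{id}\otimes g)(w)\big)\simeq g\circ\varphi.
\]
Both composites are thus the transition maps, as required.

By (iii), the cofibers $Z_\alpha$ of the maps $c$ have pro-zero homotopy groups. Consequently, the map $\lim_\alpha\tau_{\leq m}Z_\alpha\to\lim_\alpha\tau_{\leq m-1}Z_\alpha$ is an equivalence for every $m$. These limits are then $m$-truncated for all $m$, so they vanish. Therefore $\lim_\alpha Z_\alpha\simeq\lim_m\lim_\alpha\tau_{\leq m}Z_\alpha\simeq0$.
\end{proof}

\begin{proposition}\label{prop:finite}
Suppose that $\cA$ has a bounded t-structure, and let $T$ be a connective $k$-algebra which is perfect as a $k$-module. Then the natural map
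\[
\Kcn(\Mod_{\pi_0T}(\cA^\heartsuit))\to\K(\Rep(T,\cA))\xrightarrow{c}\KK_k(T,\cA)
\]
has $(-2)$-truncated cofiber. It is an equivalence if $\cA^\heartsuit$ is noetherian.
\end{proposition}
\begin{proof}
The algebra $T$ is the filtered colimit of all compact connective $k$-algebras $S$ mapping to it. Now $\pi_0T$ is finitely presented as a $\pi_0k$-module, and hence as a $\pi_0k$-algebra. Starting from any such $S$, we can adjoin finitely many free generators to make $\pi_0S\to\pi_0T$ surjective. We can then attach finitely many $1$-cells to make it bijective. Passing to a cofinal subsystem, we may thus write $T\simeq\colim_\alpha T_\alpha$, where each $T_\alpha$ is compact and connective with $\pi_0T_\alpha\cong\pi_0T$.

By Lemma \ref{lem:rep}, the restriction functor $\Rep(T,\cA)\to\Rep(T_\alpha,\cA)$ is t-exact and is an equivalence on hearts. By Theorem \ref{thm:heart}, the cofiber of
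\[
\Kcn(\Mod_{\pi_0T}(\cA^\heartsuit))\to\K(\Rep(T_\alpha,\cA))
\]
is therefore $\tau_{\leq-2}\K(\Rep(T_\alpha,\cA))$, and it vanishes in the noetherian case. Take the limit over $\alpha$ and apply Lemma \ref{lem:traceclass}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\cA\in\Cat_k$ have a bounded t-structure, and let $B$ be a connective $k$-algebra. Then the fiber of $\KK_k(\pi_0B,\cA)\to\KK_k(B,\cA)$ is $(-4)$-truncated. It vanishes if $\cA^\heartsuit$ is noetherian.
\end{theorem}
\begin{proof}
First, let $T\to T'$ be a finite thickening, with nilpotent ideal $N$. Restriction along $\pi_0T'\to\pi_0T'/N\cong\pi_0T$ identifies $\Mod_{\pi_0T}(\cA^\heartsuit)$ with the full subcategory of objects of $\Mod_{\pi_0T'}(\cA^\heartsuit)$ killed by $N$. This subcategory is closed under subobjects, quotients and finite sums.

The ideal $N$ is a direct summand of the $\pi_0k$-module $\pi_0T'$, so it is finitely generated. Every object $X$ thus has a finite filtration by the subobjects $N^jX$, whose successive quotients are killed by $N$. By Quillen's d\'evissage theorem \cite[\S5, Th.~4]{Qui73}, the inclusion is an equivalence on $\Kcn$. Hence so is its left inverse, which is restriction along $\pi_0T\to\pi_0T'$.

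It follows from Proposition \ref{prop:finite} that
\[
\map(Q(T\to T'),\U(\cA))\simeq\fib\big(\KK_k(T',\cA)\to\KK_k(T,\cA)\big)
\]
is the fiber of a map between $(-2)$-truncated spectra, both of which vanish in the noetherian case. The condition that $\map(M,\U(\cA))$ be $(-2)$-truncated, or zero, is stable under extensions and filtered colimits in $M$. So it holds for all $M\in\cN$.

Finally, the fiber in the statement is $\map(Q(B\to\pi_0B),\U(\cA))$, and $Q(B\to\pi_0B)\in\Sigma^2\cN$ by Theorem \ref{thm:structure}.
\end{proof}

\subsection{Excision and change of base}\label{subsec:applications}

In this subsection, we call $\cA$ \emph{noetherian} if it admits a bounded t-structure with noetherian heart.

\begin{corollary}\label{cor:descent}
Let $\cA\in\Cat_k$ be noetherian.\\
(1) If a map $B\to B'$ of connective $k$-algebras is surjective on $\pi_0$ with nilpotent kernel, then $\KK_k(B',\cA)\simeq\KK_k(B,\cA)$.\\
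(2) The functor $\KK_k(-,\cA)$ sends Milnor squares of associative $\pi_0k$-algebras to pushout squares.\\
(3) The functor $X\mapsto\KK_k(X,\cA)$ is a cdh cosheaf on qcqs $\pi_0k$-schemes.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main}, the localizing invariant $\KK_k(-,\cA):\Cat_k\to\mathrm{Sp}^{\mathrm{op}}$ is truncating. Apply Theorem \ref{thm:LT}.
\end{proof}

\begin{example}
Let $R$ be a regular noetherian commutative ring. The conductor square $R[t^2,t^3]=R[t]\times_{R[t]/t^2}R$ is a Milnor square, and K-homology inverts $R\to R[t]/t^2$. Together with \eqref{eq:TR}, this gives
\[
\KK_R(R[t^2,t^3],R)\simeq\K(R)\oplus\TR(R).
\]
Similarly, the Milnor square $R[x,y]/(xy)=R[x]\times_RR[y]$ gives
\[
\KK_R(R[x,y]/(xy),R)\simeq\K(R)\oplus\TR(R)^{\oplus2}.
\]
\end{example}

\begin{remark}
Some hypothesis on $\cA$ is necessary. Let $k$ be a field, $B=k[\epsilon]/\epsilon^2$ and $\cA=\Perf(B)$. The identity of $\U(B)$ does not factor through $\U(B)\to\U(k)$, because $\K_1(B)\to\K_1(k)$ is not injective. So $\KK_k(-,\cA)$ is not nil-invariant, and hence not truncating.
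\end{remark}

\begin{corollary}\label{cor:base}
Let $\Lambda$ be a commutative ring, and let $\pi_0k\to\Lambda$ be an epimorphism of rings. Let $\cA\in\Cat_\Lambda$ be noetherian, and let $X$ be a connective $\Lambda$-algebra or a qcqs $\Lambda$-scheme. Then restriction of scalars induces an equivalence
\[
\KK_\Lambda(X,\cA)\simeq\KK_k(X,\cA).
\]
In particular, $\Mot_\Lambda\to\Mot_k$ is fully faithful on the thick subcategory generated by the motives of regular noetherian $\Lambda$-schemes.
\end{corollary}
\begin{proof}
For an algebra $B$, Lemma \ref{lem:basechange} identifies the map with precomposition by the counit $B\otimes_k\Lambda\to B$. The counit is an isomorphism on $\pi_0$, since the underived tensor product $\Lambda\otimes_{\pi_0k}\Lambda$ is $\Lambda$. So Theorem \ref{thm:main} over $\Lambda$ applies.

Both sides are localizing invariants of $\Perf(X)$, and hence satisfy Zariski Mayer--Vietoris \cite{TT90}. This reduces the case of schemes to the affine case. For the last statement, note that $\Perf(Y)=\mathrm{D}^b_{\mathrm{coh}}(Y)$ is noetherian when $Y$ is a regular noetherian scheme.
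\end{proof}

\begin{corollary}\label{cor:absolute}
Let $R$ be a regular noetherian commutative ring.\\
(1) Let $B$ be a connective ring spectrum such that the ordinary ring $T=\pi_0B\otimes_\bZ R$ is a finitely generated $R$-module. Then $\KK_{\bS}(B,R)\simeq\G(T)$, the K-theory of finitely generated left $T$-modules.\\
(2) Let $X$ be a proper $\bZ$-scheme, and let $X_R$ be its classical base change. Then $\KK_{\bS}(X,R)\simeq\G(X_R)$.
\end{corollary}
\begin{proof}
(1) Lemma \ref{lem:basechange} and Theorem \ref{thm:main} give
\[
\KK_{\bS}(B,R)\simeq\KK_R(B\otimes_{\bS}R,R)\simeq\KK_R(T,R).
\]
Since $R$ is regular, $T$ is a perfect $R$-module. Now apply Proposition \ref{prop:finite} with $\cA=\Perf(R)$.

(2) By Lemma \ref{lem:basechange}, the left-hand side is the K-homology over $R$ of the spectral scheme $X\otimes_{\bS}R$. Its classical truncation is $X_R$. By Theorem \ref{thm:main} and Zariski Mayer--Vietoris, the two have the same K-homology. We conclude by Theorem \ref{thm:efimov}.
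\end{proof}

\begin{example}
For $R$ as above, we have $\KK_{\bS}(\mathrm{ku},R)\simeq\KK_{\bS}(\mathrm{MU},R)\simeq\K(R)$. If $M$ is a pointed connected space, then $\KK_{\bS}(\bS[\Omega M],R)$ depends only on $\pi_1M$. When this group is finite, the spectrum is $\G(R[\pi_1M])$.
\end{example}

\end{document}
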